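\documentclass[notitlepage,11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Rn}{{\mathbb{R}^n}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\nn}{\mathrm{n}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}
\allowdisplaybreaks

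\begin{document}
\title[Sharp boundary regularity]{Sharp boundary regularity of mixed local-nonlocal operators with arbitrary L\'evy measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L=\Delta+I$, where $I$ is the jump operator of an arbitrary L\'evy measure $\nu$, and let $\Omega$ be a bounded $C^{1,\mathrm{Dini}}$ domain. We prove that a viscosity solution of
\[
Lu+C_0|Du|\ge -K,\quad Lu-C_0|Du|\le K\quad\text{in }\Omega,\qquad u=0\quad\text{in }\Omega^c,
\]
belongs to $C^1(\bar\Omega)$, with an explicit modulus of continuity for $Du$ and for $u/\delta$, where $\delta=\dist(\cdot,\Omega^c)$. In a $C^{1,1}$ domain this modulus is
\[
r\log\frac1r+\int_{|y|\le1}|y|\min\{|y|,r\}\,\nu(\D y),
\]
and for $n\ge2$ it is optimal for every $\nu$, in every such domain, at every small scale $r$. We also obtain a boundary expansion whose remainder has an order independent of $\nu$. All constants depend on $\nu$ only through $\int(1\wedge|y|^2)\,\nu(\D y)$.
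\end{abstract}

\maketitle

\section{Introduction and results}

This article concerns the operator
\[
Lu=\Delta u+Iu,\qquad
Iu(x)=\int_{\Rn}\Big(u(x+y)-u(x)-\Ind_{\{|y|\le1\}}\,y\cdot Du(x)\Big)\nu(\D y),
\]
on a domain $\Omega\subset\Rn$. It generates the sum of a Brownian motion and an independent L\'evy process with jump measure $\nu$. Our standing hypotheses are as follows.

\begin{assumption}\label{A1}\
\begin{itemize}
\item[(a)] $\nu$ is a nonnegative Borel measure on $\Rn\setminus\{0\}$ with $\int(1\wedge|y|^2)\,\nu(\D y)\le M<\infty$.
\item[(b)] $\Omega$ is a bounded $C^1$ domain whose inward unit normal satisfies $|\nn(x)-\nn(y)|\le C_\Omega\,\varrho(|x-y|)$ on $\partial\Omega$. Here $\varrho:[0,\infty)\to[0,\infty)$ is concave and nondecreasing, $\varrho(r)\ge r$, and $\int_0^1\varrho(s)\frac{\D s}{s}<\infty$.
\end{itemize}
\end{assumption}

Part (a) is just the condition under which $I$ is defined on bounded smooth functions. The measure may be singular or nonsymmetric, and it need not have an order. Part (b) says that $\Omega$ is $C^{1,\mathrm{Dini}}$; the normalization $\varrho(r)\ge r$ is achieved by adding $r$ to $\varrho$. To these data we attach the functions
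\begin{equation}\label{moduli}
\omega_\nu(r)=\int_{|y|\le1}|y|\min\{|y|,r\}\,\nu(\D y),\qquad
\omega_\varrho(r)=r+\int_0^1\frac{\varrho(s)}{s}\min\Big\{1,\frac rs\Big\}\D s,
\end{equation}
and we put $\omega=\omega_\nu+\omega_\varrho$. They are concave and nondecreasing, and they tend to $0$ as $r\to0$ by dominated convergence.

\begin{example}\label{Ex}
The following relations hold as $r\to0$.
\begin{itemize}
\item[(i)] For a $C^{1,1}$ domain, $\varrho(r)=r$ and $\omega_\varrho(r)\asymp r\log\frac1r$. For a $C^{1,\gamma}$ domain with $0<\gamma<1$, $\omega_\varrho(r)\asymp r^\gamma$.
\item[(ii)] If $\nu(\D y)=|y|^{-n-\alpha}\D y$, then $\omega_\nu(r)$ is comparable to $r$, $r\log\frac1r$ or $r^{2-\alpha}$, according as $0<\alpha<1$, $\alpha=1$ or $1<\alpha<2$. The same is true for the singular measure associated with $\sum_i(-\partial_i^2)^{\alpha/2}$.
\item[(iii)] If $\nu(\D y)=|y|^{-n-2}(1-\log|y|)^{-2}\Ind_{\{|y|\le1\}}\D y$, then $\omega_\nu(r)\asymp1/\log\frac1r$.
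\end{itemize}
\end{example}

Given $C_0,K\ge0$, we study viscosity solutions $u\in C(\Rn)$ of
\begin{equation}\label{Eq}
\begin{aligned}
Lu+C_0|Du|&\ge-K&&\text{in }\Omega,\\
Lu-C_0|Du|&\le K&&\text{in }\Omega,\\
u&=0&&\text{in }\Omega^c.
\end{aligned}
\end{equation}
As usual, the first inequality is required at $x\in\Omega$ for every function that equals $u$ outside a small ball centered at $x$ and, inside this ball, is a $C^2$ function touching $u$ from above at $x$. The second inequality is understood symmetrically. We write $\delta(x)=\dist(x,\Omega^c)$. Throughout, $C$ and $c$ denote positive constants that depend only on $n,\Omega,\varrho,C_0$ and $M$.

Biswas, Modasiya and Sen \cite{BMS} studied \eqref{Eq} in $C^2$ domains. They assume that $\nu$ has a symmetric density which obeys a scaling bound of some order $\alpha<2$ and a comparability condition needed for a Harnack inequality. They prove that $u/\delta$ and $Du$ are H\"older continuous in $\bar\Omega$, with unspecified exponents. Modasiya and Sen \cite{MS} extended this to fully nonlinear operators whose kernels are dominated by a function $k$ with $\int(1\wedge|y|^\alpha)k\,\D y<\infty$ for some $\alpha<2$. Related results for linear and quasilinear equations appear in \cite{AC,BDVV,CKSV,GM}.

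Explicit exponents are known for kernels of fractional type. For $\Delta-(-\Delta)^{\alpha/2}$ with bounded data, Su, Valdinoci, Wei and Zhang \cite{SVWZ} obtain $u\in C^{1,\gamma}(\bar\Omega)$ for every $\gamma<1\wedge(2-\alpha)$. The sharpest results known to us are those of Abatangelo, Affili and Cozzi \cite{AAC}, for H\"older data, $C^{2,\gamma}$ domains and symmetric kernels comparable to $|y|^{-n-\alpha}$. They reach $C^{1,2-\alpha}$ for $\alpha>1$, $C^{1,1-\varepsilon}$ for $\alpha=1$ and $C^{2,\beta}$ for $\alpha<1$, and they give one-dimensional examples showing that the exponents cannot be raised. Our aim is to find the exact regularity in \eqref{Eq} with no hypothesis on the L\'evy measure.

We start with a Lipschitz bound. For $C^{1,1}$ domains and absolutely continuous $\nu$ it is contained in \cite[Theorem~1.1]{MS}.

\begin{theorem}\label{T1}
Under Assumption~\ref{A1}, every solution of \eqref{Eq} satisfies $\norm{u}_{C^{0,1}(\Rn)}\le CK$.
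\end{theorem}

The next result describes $u$ near a boundary point. Let $L_\circ$ be the operator obtained from $L$ by restricting $\nu$ to $\{|y|\le1\}$.

\begin{theorem}\label{T2}
Let Assumption~\ref{A1} hold. For each unit vector $e$ there is a unique Lipschitz function $V_e:\RR\to\RR$, of class $C^1$ on $[0,\infty)$, such that
\[
V_e=0\ \text{ on }(-\infty,0],\qquad V_e'(0+)=1,\qquad L_\circ[V_e(x\cdot e)]=0\ \text{ in }\mathcal D'(\{x\cdot e>0\}).
\]
It satisfies
\begin{equation}\label{Vmod}
|V_e'(t)-V_e'(s)|\le C\omega_\nu(|t-s|)\qquad\text{for }s,t\ge0.
\end{equation}
Every solution of \eqref{Eq} has an inward normal derivative $\partial_\nn u$ at each boundary point. For $x_0,x_1\in\partial\Omega$, $e=\nn(x_0)$ and $x\in\Rn$,
\begin{align}
\big|u(x)-\partial_\nn u(x_0)\,V_e\big((x-x_0)\cdot e\big)\big|&\le CK|x-x_0|\,\omega_\varrho(|x-x_0|),\label{expansion}\\
|\partial_\nn u(x_0)-\partial_\nn u(x_1)|&\le CK\omega_\varrho(|x_0-x_1|).\label{normal}
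\end{align}
\end{theorem}

The modulus $\omega_\nu$ appears in neither \eqref{expansion} nor \eqref{normal}. At a boundary point, the whole loss of regularity caused by the jumps is therefore carried by the one-dimensional profile $V_e$. For instance, in a $C^{1,1}$ domain $\partial_\nn u$ is log-Lipschitz on $\partial\Omega$ for every L\'evy measure.

From Theorem~\ref{T2} we deduce the main estimate. For a function $v$ on $\Omega$, set
\[
\osc(v;r)=\sup\{|v(x)-v(y)|:\ x,y\in\Omega,\ |x-y|\le r\}.
\]

\begin{theorem}\label{T3}
Under Assumption~\ref{A1}, every solution of \eqref{Eq} belongs to $C^1(\bar\Omega)$, and
\[
\osc(Du;r)+\osc(u/\delta;r)\le CK\big(\omega_\nu(r)+\omega_\varrho(r)\big)\qquad\text{for all }r>0.
\]
\end{theorem}

For the operators of \cite{BMS} in a $C^{1,1}$ domain, this says that $Du$ and $u/\delta$ are in $C^{2-\alpha}(\bar\Omega)$ when $\alpha>1$ and are log-Lipschitz when $\alpha\le1$. In particular, the endpoint exponent of \cite{AAC} holds with merely bounded data, and for $\alpha=1$ the class $C^{1,1-\varepsilon}$ is replaced by the modulus $r\log\frac1r$. The constants stay bounded as $\alpha\to2$ for the kernels $(2-\alpha)|y|^{-n-\alpha}$.

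In $C^{1,1}$ domains Theorem~\ref{T3} cannot be improved for any L\'evy measure.

\begin{theorem}\label{T4}
Let $n\ge2$, let $\Omega$ be a bounded $C^{1,1}$ domain, and let $\nu$ satisfy Assumption~\ref{A1}(a). Denote by $\mathcal S$ the set of solutions of \eqref{Eq} with $K=1$. Then for $0<r\le c$,
\[
\sup_{u\in\mathcal S}\osc(Du;r)\ \asymp\ \sup_{u\in\mathcal S}\osc(u/\delta;r)\ \asymp\ \omega_\nu(r)+r\log\frac1r,
\]
with constants depending only on $n,\Omega,C_0,M$. Moreover, the solution $U$ of $LU=-1$ in $\Omega$, $U=0$ in $\Omega^c$, satisfies
\begin{equation}\label{lower}
\min\{\osc(DU;r),\ \osc(U/\delta;r)\}\ge c\,\omega_\nu(r)-Cr\log\frac1r .
\end{equation}
\end{theorem}

This identifies exactly the measures for which the conclusions of \cite{BMS} are true.

\begin{corollary}\label{Cor}
In the setting of Theorem~\ref{T4}, let $\gamma\in(0,1)$. The following are equivalent:
\begin{itemize}
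\item[(i)] every solution of \eqref{Eq} belongs to $C^{1,\gamma}(\bar\Omega)$;
\item[(ii)] $u/\delta\in C^\gamma(\bar\Omega)$ for every solution of \eqref{Eq};
\item[(iii)] $\nu(\{|y|>r\})=O(r^{\gamma-2})$ as $r\to0$.
\end{itemize}
\end{corollary}

For the measure in Example~\ref{Ex}(iii), for instance, $DU$ is continuous in $\bar\Omega$ but is not H\"older continuous with any exponent.

\begin{remark}
Without the Dini condition even Theorem~\ref{T1} can fail, already for $\nu=0$; see \cite{Wid}. We prove optimality of the modulus only in $C^{1,1}$ domains. Our arguments use the translation invariance of $L$, so they do not cover the variable coefficients of \cite{AAC} or the fully nonlinear operators of \cite{MS}.
\end{remark}

The proof of Theorem~\ref{T2} uses no Harnack inequality and does not treat $I$ as a small perturbation. It has two parts. First, a barrier in one extra variable shows that $u$ is almost one-dimensional near a boundary point. The device of the extra variable is due to Brandt \cite{Bra}; see also \cite[Section~3.4]{GT}. Second, the resulting equation on the half-line is inverted by a Wiener--Hopf factorization, whose factors are bounded in terms of $M$ alone by an argument of Beurling \cite{Beu}. For purely nonlocal operators, half-line profiles were used in \cite{KKLL}, and Grube and Ros-Oton \cite{GR} recently used a Wiener--Hopf factorization to prove a half-line Liouville theorem.

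Theorems~\ref{T1}--\ref{T3} are proved in Section~\ref{Proofs}. Section~\ref{Opt} contains the proofs of Theorem~\ref{T4} and Corollary~\ref{Cor}.

\section{Proofs of Theorems~\ref{T1}, \ref{T2} and \ref{T3}}\label{Proofs}

We first fix some auxiliary functions. The function $\frac2r\int_0^r\varrho$ is concave and lies between $\varrho$ and $2\varrho$, so we may assume that $\varrho\in C^1(0,\infty)$. Put
\[
q(r)=\frac{\varrho(r)}r,\qquad \Gamma(r)=\int_0^r\varrho(s)\,\D s,\qquad
G(r)=r^2+\int_0^1\varrho(R)\min\Big\{1,\frac rR\Big\}^2\D R .
\]
Then $q\ge1$ is nonincreasing and integrable near $0$, and $\frac12r\varrho(r)\le\Gamma(r)\le r\varrho(r)$. The function $G$ is nondecreasing, and $G(r)/r^2$ is nonincreasing. Directly from the definitions,
\begin{equation}\label{Gprop}
\Gamma\le CG,\qquad \frac{G(r)}r\le\int_0^r\frac{G(t)}{t^2}\D t\le2\omega_\varrho(r),\qquad
\varrho(r)+r\Big(1+\log^+\frac1r\Big)\le C\omega_\varrho(r).
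\end{equation}
In any dimension, the radial function $\Gamma(X)=\Gamma(|X|)$ satisfies, for $X\neq0$ and all $Y$,
\begin{equation}\label{Taylor}
|D^2\Gamma(X)|\le Cq(|X|),\qquad |\Gamma(X+Y)-\Gamma(X)-Y\cdot D\Gamma(X)|\le Cq(|X|)|Y|^2 .
\end{equation}
For $|Y|\le|X|/2$ the second bound follows from the first. For $|Y|>|X|/2$ its left side is at most $2|Y|\varrho(3|Y|)\le6|Y|^2q(|X|)$.

By \emph{normal coordinates} at $x_0\in\partial\Omega$ we mean a rigid motion after which $x_0=0$ and $\nn(x_0)=e_n$. Such a motion changes neither $M$ nor $\omega_\nu$. Near $0$ the boundary is then the graph of a function bounded by $C\Gamma(|x'|)$. Hence there is a constant $C_1$ such that
\begin{equation}\label{geom}
|\delta(x)-x_n^+|\le C_1\Gamma(|x|)\ \text{ in }\Rn,\qquad x_n\ge-C_1\Gamma(|x|)\ \text{ in }\bar\Omega .
\end{equation}
Away from the origin these inequalities are trivial for large $C_1$.

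\begin{lemma}\label{Lbdd}
If $u\in C(\Rn)$ vanishes in $\Omega^c$ and satisfies the first inequality of \eqref{Eq}, then $u\le CK$. In particular, solutions of \eqref{Eq} satisfy $|u|\le CK$.
\end{lemma}

\begin{proof}
Translate so that $\Omega\subset\{1<x_1<R\}$, and let $\chi=1-e^{-Ax_1^+}$. Let $x\in\Omega$. By concavity, the integrand of $I\chi(x)$ is nonpositive for $|y|\le1$. For $|y|>1$ it is at most $e^{-Ax_1}$. Thus, for large $A$,
\[
L\chi+C_0|D\chi|\le(-A^2+C_0A+M)e^{-Ax_1}\le-e^{-AR}\quad\text{in }\Omega .
\]
Let $K'>K$. A positive maximum of $u-K'e^{AR}\chi$ would be attained in $\Omega$, contradicting the viscosity inequality there. Hence $u\le K'e^{AR}$.
\end{proof}

By Lemma~\ref{Lbdd}, the jumps with $|y|>1$ contribute at most $CK$ to $Lu$. So $u$ solves \eqref{Eq} for $L_\circ$, with $CK$ in place of $K$. Also $u=0$ if $K=0$. \emph{For the rest of this section we therefore assume that $\nu$ is carried by $\{|y|\le1\}$ and that $K=1$.} Then $\int|y|^2\nu(\D y)\le M$, and $L$ can be applied to unbounded functions.

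The concave profile in the next proof follows a construction of Mou \cite[Section~5]{Mou}, also used in \cite{BMS}.

\begin{lemma}\label{Lbar}
We have $|u|\le C\delta$. Moreover, there is a concave increasing function $\psi\in C[0,\infty)\cap C^2(0,\infty)$ with $\psi(0)=0$, $c\le\psi'\le1$ on $(0,2+\diam\Omega]$, and
\begin{equation}\label{flat}
L[\psi((x\cdot e)^+)]\le0\quad\text{in }\{x\cdot e>0\},\ \text{ for every unit vector }e.
\end{equation}
\end{lemma}

\begin{proof}
Take normal coordinates at a boundary point and let $d(x)=x_n+(C_1+1)\Gamma(|x|)$. By \eqref{geom}, $d\ge\Gamma(|x|)>0$ in $\Omega$. Choose $r_0\le1$ such that $\frac12\le|Dd|\le\frac32$ in $B_{r_0}$; then $d\le2|x|$ there. Let $\Lambda\ge1$ be a Lipschitz constant of $d$ in $B_2$, and put
\[
\Theta(t)=\int(\Lambda|y|-t)^+\nu(\D y),\qquad\text{so that}\quad\int_0^\infty\Theta(t)\,\D t\le\tfrac12\Lambda^2M .
\]
In $\Omega\cap B_{r_0}$ we have $q(|x|)\le2q(d)$, so \eqref{Taylor} gives
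\[
L[d^+](x)=Ld(x)+\int d^-(x+y)\,\nu(\D y)\le Cq(d)+\Theta(d).
\]
For $A\ge1$ define
\[
\psi(t)=\int_0^t\exp\Big(-A\int_0^s(q+\Theta)\Big)\D s .
\]
Concavity gives $I[\psi(d^+)]\le\psi'(d)I[d^+]$ wherever $d>0$. Hence, for $A$ large, in $\Omega\cap B_{r_0}$,
\[
L[\psi(d^+)]+C_0|D[\psi(d^+)]|\le\psi'(d)\Big(Cq(d)+\Theta(d)+2C_0-\frac A4(q+\Theta)(d)\Big)\le-\psi'(d)\le-c .
\]
The same computation with $x\cdot e$ in place of $d$ gives \eqref{flat}.

On $\Omega\setminus B_{r_0}$ we have $\psi(d)\ge c$. Using Lemma~\ref{Lbdd} and the touching argument in its proof, we get $\pm u\le C\psi(d^+)$ in $\Rn$. Thus $|u(x)|\le C|x-x_0|$ for all $x\in\Omega$ and $x_0\in\partial\Omega$.
\end{proof}

Next we pass from viscosity inequalities to distributional ones. Let
\[
u^\varepsilon(x)=\sup_z\Big\{u(z)-\frac{|x-z|^2}{2\varepsilon}\Big\},\qquad u_\varepsilon=-(-u)^\varepsilon .
\]
These functions are Lipschitz and converge uniformly to $u$. Also, $u^\varepsilon$ is semiconvex and $u_\varepsilon$ is semiconcave.

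\begin{lemma}\label{Lsup}
Let $\Omega'\Subset\Omega$ be open. For small $\varepsilon$, we have $Lu^\varepsilon\ge-1-C_0|Du^\varepsilon|$ and $Lu_\varepsilon\le1+C_0|Du_\varepsilon|$ in $\mathcal D'(\Omega')$.
\end{lemma}

\begin{proof}
By Alexandrov's theorem, $u^\varepsilon$ has a second order Taylor expansion at almost every $x\in\Omega'$. Fix such an $x$ and a maximizer $z$ in the definition of $u^\varepsilon(x)$. Then $z\in\Omega$ if $\varepsilon$ is small, and
\[
u(z+y)-u(z)\le u^\varepsilon(x+y)-u^\varepsilon(x)\quad\text{for all }y .
\]
Test $u$ in $B_r(z)$ with the translated Taylor polynomial of $u^\varepsilon$ plus $\eta|y|^2$. Letting $r\to0$ and then $\eta\to0$ proves the first inequality at $x$.

By semiconvexity, the distribution $\Delta u^\varepsilon$ dominates its pointwise value. The integrand of $Iu^\varepsilon$ is at least $-|y|^2/(2\varepsilon)$, so by Tonelli's theorem the pointwise and distributional values of $Iu^\varepsilon$ agree. This proves the first assertion, and the second is symmetric.
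\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
We use the method of Ishii and Lions \cite{IL}. Let $b=C_0+1$, $\phi(r)=1-e^{-br}$, and
\[
\Psi(x,y)=u(x)-u(y)-A\phi(|x-y|).
\]
It suffices to show that $\Psi\le0$ for $A$ large. By Lemma~\ref{Lbar}, for large $A$ we have $\Psi\le0$ whenever $x\notin\Omega$ or $y\notin\Omega$. Suppose that $\Psi_0=\sup\Psi>0$. Then $\{\Psi\ge\Psi_0/2\}$ is a compact subset of $\{(x,y)\in\Omega^2:x\ne y\}$. Every function uniformly close to $\Psi$ attains its maximum in this set.

Fix a small $\varepsilon$, and let $v_\eta,w_\eta$ be mollifications of $u^\varepsilon,u_\varepsilon$. Let $(x_\eta,y_\eta)$ maximize $v_\eta(x)-w_\eta(y)-A\phi(|x-y|)$. Along a subsequence $\eta\to0$, these points converge to a maximizer $(\bar x,\bar y)$ of the corresponding function for $u^\varepsilon,u_\varepsilon$. Put $r=|\bar x-\bar y|>0$.

The semiconvex function $u^\varepsilon$ is touched from above at $\bar x$ by a smooth function. Hence it is differentiable there, $|Du^\varepsilon(\bar x)|=A\phi'(r)$, and its gradient is continuous at $\bar x$. The same holds for $u_\varepsilon$ at $\bar y$. So Lemma~\ref{Lsup} gives
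\[
\liminf_{\eta\to0}\big(Lv_\eta(x_\eta)-Lw_\eta(y_\eta)\big)\ge-2-2C_0A\phi'(r).
\]
On the other hand, $Dv_\eta(x_\eta)=Dw_\eta(y_\eta)$. Displacing $x_\eta$ and $y_\eta$ by the same vector shows that $Iv_\eta(x_\eta)\le Iw_\eta(y_\eta)$ and $D^2v_\eta(x_\eta)\le D^2w_\eta(y_\eta)$. Displacing them in opposite directions along $\xi=(x_\eta-y_\eta)/|x_\eta-y_\eta|$ gives
\[
\partial_\xi^2v_\eta(x_\eta)-\partial_\xi^2w_\eta(y_\eta)\le4A\phi''(|x_\eta-y_\eta|).
\]
Therefore $-2-2C_0A\phi'(r)\le-4bA\phi'(r)$, which implies $A\phi'(r)\le1$. Since $r\le\diam\Omega$, this is false for large $A$.
\end{proof}

The Lipschitz constants of $u^\varepsilon$ and $u_\varepsilon$ do not exceed that of $u$. Letting $\varepsilon\to0$ in Lemma~\ref{Lsup}, we obtain
\begin{equation}\label{linear}
Lu=f\ \text{ in }\mathcal D'(\Omega),\qquad\norm{f}_{L^\infty(\Omega)}\le C .
\end{equation}
From now on, only \eqref{linear} and Theorem~\ref{T1} are used.

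\subsection{Fine boundary regularity}
We work in normal coordinates at a boundary point, and define
\[
g(t)=u(te_n)\ \text{ for }t\ge0,\qquad g(t)=0\ \text{ for }t<0 .
\]
Our first goal is to compare $u(x)$ with $g(x_n)$. For a unit vector $\xi$, consider the degenerate elliptic operator
\begin{equation}\label{doubled}
\cL=L_x-\partial_\xi^2+\partial_s^2
\end{equation}
in the variables $X=(x,s)\in\Rn\times\RR$. If $w(x,s)=v(x+s\xi)-v(x-s\xi)$, then $\partial_s^2w=\partial_\xi^2w$, and so
\begin{equation}\label{doubledeq}
\cL w(x,s)=Lv(x+s\xi)-Lv(x-s\xi).
\end{equation}

\begin{lemma}\label{Ltan}
For all $x\in\Rn$ we have $|u(x)-g(x_n)|\le CG(|x|)$.
\end{lemma}

\begin{proof}
For $x_n\le0$ this follows from $|u|\le C\delta$ and \eqref{geom}. For $x_n>0$ there is nothing to prove if $n=1$. So let $n\ge2$, take a unit vector $\xi\perp e_n$, and put
\[
w(x,s)=u(x+s\xi)-u(x-s\xi),\qquad \mathcal O=\{(x,s):\ s>0,\ x_n>0,\ x\pm s\xi\in\Omega\}.
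\]
By \eqref{linear} and \eqref{doubledeq}, $\cL w\ge-C_2$ in $\mathcal D'(\mathcal O)$ for a constant $C_2$. The points $x\pm s\xi$ have the same last coordinate. If this coordinate is nonpositive, or if one of the two points is outside $\Omega$, then \eqref{geom} gives $\delta(x\pm s\xi)\le C\Gamma(|X|)$ for both signs. Also $w(x,0)=0$. Hence
\begin{equation}\label{outside}
|w|\le C_3\Gamma(|X|)\quad\text{in }\{s\ge0\}\setminus\mathcal O .
\end{equation}

Let $\sigma(t)=1-e^{-t}$ and $R_0=1+\diam\Omega$. With $\psi$ from Lemma~\ref{Lbar} and $\tau=\psi(x_n^+)$, define for $s\ge0$
\[
B_0(x,s)=\int_0^{R_0}\varrho(R)\,\sigma\Big(\frac sR\Big)\sigma\Big(\frac\tau R\Big)\D R .
\]
This function is continuous, and it is $C^2$ in $\mathcal O$. Since $\sigma(t)\le\min\{1,t\}$, we have $0\le B_0\le CG(|X|)$. In $\mathcal O$ we have $s,x_n\le R_0$. There, the concavity of $\sigma$ and \eqref{flat} give $L[\sigma(\tau/R)]\le-cR^{-2}e^{-\tau/R}$. Since $B_0$ is constant in the direction $\xi$, it follows that
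\[
\cL B_0\le-c\int_0^{R_0}\frac{\varrho(R)}{R^2}\Big[e^{-s/R}\sigma\Big(\frac\tau R\Big)+\sigma\Big(\frac sR\Big)e^{-\tau/R}\Big]\D R .
\]
Let $m=\min\{s,\tau\}$. For $m/2<R<m$ the bracket is at least $e^{-2}\sigma(1)$. Thus
\[
\cL B_0\le-c\,q(m)\le-c\,q(|X|)\quad\text{in }\mathcal O .
\]
By \eqref{Taylor}, $\cL\Gamma\le Cq(|X|)$. As $q\ge1$, the function $B=C_3\Gamma(|X|)+AB_0$ satisfies $\cL B\le-C_2-1$ in $\mathcal O$ when $A$ is large.

We claim that $w\le B$ in $\{s\ge0\}$. Otherwise, by \eqref{outside}, $w-B$ has a positive maximum over this set at some $X_0\in\mathcal O$. Let $w_\eta$ be a mollification of $w$, and maximize $w_\eta-B-\varepsilon|X-X_0|^2$ over $\bar B_2(X_0)\cap\{s\ge0\}$. As $\eta\to0$ the maximum points tend to $X_0$. At these points $\cL B+C\varepsilon\ge\cL w_\eta\ge-C_2$, which is impossible for small $\varepsilon$.

Applying the claim with $\pm\xi$ gives $|w|\le CG(|X|)$. Any point $(x',t)$ and its projection $(0,t)$ can be written as $x\pm s\xi$ with $x=(x'/2,t)$ and $s=|x'|/2$. The lemma follows.
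\end{proof}

We now describe the action of $L$ on functions of one variable. For $z\neq0$, let $\kappa_z(s)=|z+s|$ when $s$ lies between $0$ and $-z$, and let $\kappa_z(s)=0$ otherwise. Then $\norm{\kappa_z}_1=z^2/2$, and Taylor's formula reads
\[
v(t+z)-v(t)-zv'(t)=(\kappa_z*v'')(t).
\]
Put $\kappa_0=0$. Let $\cK$ be the convex set of all kernels $\theta=\int\kappa_z\,\mu(\D z)$, where $\mu$ is a nonnegative measure on $[-1,1]$ with $\int z^2\mu(\D z)\le M$. For a unit vector $e$, the kernel $\theta_e=\int\kappa_{y\cdot e}\,\nu(\D y)$ belongs to $\cK$, and
\begin{equation}\label{oneD}
L[v(x\cdot e)]=(v+\theta_e*v)''(x\cdot e)
\end{equation}
in the sense of distributions. We have $\norm{\kappa_z-\kappa_{z'}}_1\le|z-z'|(|z|+|z'|)$ and $0\le\kappa_z\le|z|$. Therefore, for every interval $J$,
\begin{equation}\label{thetaprop}
\norm{\theta_e-\theta_{e'}}_1\le2M|e-e'|,\qquad\int_J\theta_e\le\omega_\nu(|J|).
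\end{equation}

For a function $h$ on $[0,\infty)$ with a right derivative at $0$, write
\[
\cR h(t)=h(t)-h(0)-th'(0).
\]
Let $E$ be the Banach space of continuous functions $h$ of this kind for which
\[
\norm{h}_E=\norm{h}_\infty+|h'(0)|+\sup_{t>0}\frac{|\cR h(t)|}{t\,\omega_\varrho(t)}<\infty .
\]

\begin{lemma}\label{Lh}
The restriction to $[0,\infty)$ of $h=g+\theta_{e_n}*g$ satisfies $\norm{h}_E\le C$.
\end{lemma}

\begin{proof}
By Theorem~\ref{T1}, $\norm{h}_{C^{0,1}(\RR)}\le C$. We claim that for $t\le t_0$, with $t_0$ a small constant,
\begin{equation}\label{three}
\big|\lambda h(s_1)+(1-\lambda)h(s_2)-h\big(\lambda s_1+(1-\lambda)s_2\big)\big|\le CG(t)
\end{equation}
whenever $s_1,s_2\in[t,4t]$ and $\lambda\in[0,1]$.

The expression inside the modulus is $\int h\varphi''$, where $\varphi$ is a piecewise linear function supported in $[t,4t]$ with $|\varphi'|\le1$, and $\varphi''$ has total variation at most $2$. By mollification, it suffices to bound $\int h\varphi''$ for smooth $\varphi$ supported in $[t/2,5t]$ with $|\varphi'|\le1$ and $\norm{\varphi''}_1\le2$.

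Let $\eta_t$ be a standard mollifier on $\RR^{n-1}$ of radius $t$ (put $\eta_t=1$ if $n=1$), and let $\Phi(x)=\varphi(x_n)\eta_t(x')$. Then $\Phi$ is supported in $B_{6t}\cap\{x_n\ge t/2\}$. By \eqref{geom}, this set lies in $\Omega$ for $t\le t_0$. Moreover,
\[
t^{-2}\norm{\Phi}_1+t^{-1}\norm{D\Phi}_1+\norm{D^2\Phi}_1\le C .
\]
For every $y$ this implies
\[
\int\Big(1+\frac{|x|^2}{t^2}\Big)\big|\Phi(x-y)-\Phi(x)+y\cdot D\Phi(x)\big|\,\D x\le C|y|^2 .
\]
Indeed, for $|y|\le t$ we use Taylor's formula, and for $|y|>t$ we bound the three terms separately. Thus the adjoint $L^*$ of $L$ satisfies $\int(1+|x|^2/t^2)|L^*\Phi|\le C$. By \eqref{oneD} and \eqref{linear},
\[
\int h\varphi''=\int g(x_n)L^*\Phi\,\D x=\int f\Phi\,\D x+\int\big(g(x_n)-u(x)\big)L^*\Phi\,\D x .
\]
The first term on the right is $O(t^2)$. The second is $O(G(t))$, by Lemma~\ref{Ltan} and the inequality $G(|x|)\le G(t)(1+|x|^2/t^2)$. This proves \eqref{three}.

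Let $t_j=2^{-j}t_0$, and let $a_j+b_jt$ interpolate $h$ at the endpoints of $[t_j,4t_j]$. By \eqref{three}, it is within $CG(t_j)$ of $h$ on this interval. Consecutive intervals share $[t_j,2t_j]$, so
\[
|a_j-a_{j+1}|+t_j|b_j-b_{j+1}|\le CG(t_j).
\]
By \eqref{Gprop},
\[
\sum_{i\ge j}\frac{G(t_i)}{t_i}\le2\int_0^{t_j}\frac{G(t)}{t^2}\D t\le4\omega_\varrho(t_j).
\]
Hence $a_j,b_j$ converge to limits $a_\infty,b_\infty$, and $|h(t)-a_\infty-b_\infty t|\le Ct\omega_\varrho(t)$ for $0<t\le t_0$. Thus $a_\infty=h(0)$ and $b_\infty=h'(0)$. For $t>t_0$ the required bound follows from the Lipschitz estimate.
\end{proof}

It remains to recover $g$ from $h$. We work in the convolution algebra of finite measures on $\RR$, with unit $\delta_0$, and $\exp$ denotes the exponential in this algebra. For $\ell\in L^1(\RR)$ we write $\ell_+=\ell\,\Ind_{(0,\infty)}$, $\ell_-=\ell\,\Ind_{(-\infty,0)}$ and $\hat\ell(\xi)=\int e^{-is\xi}\ell(s)\,\D s$.

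\begin{lemma}\label{LWH}
For every $\theta\in\cK$ there is a real function $\ell=\ell[\theta]\in L^1(\RR)$ with $\exp(\ell)=\delta_0+\theta$, such that the following hold.
\begin{itemize}
\item[(i)] $\norm{\ell}_1\le C$, and $\ell[0]=0$.
\item[(ii)] For $\theta,\tilde\theta\in\cK$, the difference $\ell[\theta]-\ell[\tilde\theta]$ is the convolution of $\theta-\tilde\theta$ with a measure of norm at most $C$.
\item[(iii)] $\ell_-=\int_{(0,\infty)}\kappa_z\,m(\D z)$ for a signed Radon measure $m$ on $(0,\infty)$ with $\int z^2\,|m|(\D z)\le C$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $\hat\theta$ is smooth, and
\begin{equation}\label{symbol}
\xi^2\hat\theta(\xi)=\int(1+iz\xi-e^{iz\xi})\,\mu(\D z).
\end{equation}
In particular, $\operatorname{Re}\hat\theta\ge0$. The Wiener--L\'evy theorem \cite[Chapter~6]{Rud} states that $F\circ\hat\theta$ is the Fourier transform of an integrable function whenever $F$ is holomorphic near the closure of the range of $\hat\theta$ and $F(0)=0$. So there is $\ell\in L^1$ with $\hat\ell=\log(1+\hat\theta)$, for the principal branch. It is real because $\hat\ell(-\xi)=\overline{\hat\ell(\xi)}$.

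(i) We follow Beurling's contraction argument \cite{Beu}. The logarithm is $1$-Lipschitz on $\{\operatorname{Re}\zeta\ge1\}$. Hence, for every $r>0$,
\[
|\hat\ell(\xi+1/r)-\hat\ell(\xi)|\le|\hat\theta(\xi+1/r)-\hat\theta(\xi)| .
\]
By Plancherel's theorem, $\norm{(e^{-is/r}-1)\ell}_2\le\norm{(e^{-is/r}-1)\theta}_2$. For $r\le|s|\le2r$ we have $|e^{-is/r}-1|\ge\frac12$. The Cauchy--Schwarz and Minkowski inequalities now give
\[
\int_{r\le|s|\le2r}|\ell|\le C\sqrt r\int\Big\|\min\Big\{\frac{|s|}r,1\Big\}\kappa_z\Big\|_2\mu(\D z)
\le C\int z^2\min\Big\{\frac{|z|}r,\frac r{|z|}\Big\}^{1/2}\mu(\D z).
\]
Summing over $r=2^j$, $j\in\mathbb Z$, gives $\norm{\ell}_1\le CM$. It follows that the inverse $(\delta_0+\theta)^{-1}=\exp(-\ell)$ has norm at most $C$.

(ii) The kernels $\theta^t=t\theta+(1-t)\tilde\theta$, $0\le t\le1$, belong to $\cK$. Taking Fourier transforms shows that
\[
\ell[\theta]-\ell[\tilde\theta]=(\theta-\tilde\theta)*\int_0^1(\delta_0+\theta^t)^{-1}\D t .
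\]
So (ii) follows from (i).

(iii) Call a function \emph{admissible} if it is the Fourier transform of a measure of norm at most $C$. Products of admissible functions are admissible, with a larger constant. By (i), the functions $\hat\theta$, $\hat\ell$ and $(1+\hat\theta)^{-1}$ are admissible. The function $\xi\hat\theta'$ is the transform of $-(s\theta)'$, and $\norm{(s\kappa_z)'}_1=z^2/2$, so it is admissible. By \eqref{symbol}, $(\xi^2\hat\theta)''=\int z^2e^{iz\xi}\mu(\D z)$ is admissible, and hence so is $\xi^2\hat\theta''$. The identities
\[
\xi\hat\ell'=\frac{\xi\hat\theta'}{1+\hat\theta},\qquad
\xi^2\hat\ell''=\frac{\xi^2\hat\theta''}{1+\hat\theta}-\Big(\frac{\xi\hat\theta'}{1+\hat\theta}\Big)^2
\]
now show that $(\xi^2\hat\ell)''$ is admissible. This is the Fourier transform of $s^2\ell''$, which is therefore a measure of norm at most $C$.

Let $m$ be the image under $s\mapsto-s$ of the restriction of $\ell''$ to $(-\infty,0)$. The function $\ell_--\int\kappa_z\,m(\D z)$ is affine and integrable on $(-\infty,0)$, so it vanishes.
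\end{proof}

For $z>0$, the convolution
\[
(\kappa_z*F)(t)=\int_0^z(z-s)F(t+s)\,\D s,\qquad t\ge0,
\]
involves only the values of $F$ on $[0,\infty)$. The same is true of convolution with any measure carried by $(-\infty,0]$. The next lemma shows that $\kappa_z$ preserves first order expansions at $0$.

\begin{lemma}\label{Lrem}
Let $\bar\omega\ge0$ be concave and nondecreasing with $\bar\omega(0+)=0$. Let $F\in C[0,\infty)$ satisfy $|F(t)|\le t\bar\omega(t)$. Then
\[
|\cR(\kappa_z*F)(t)|\le6z^2\,t\,\bar\omega(t)\qquad\text{for all }z,t>0 .
\]
\end{lemma}

\begin{proof}
Let $H=\kappa_z*F$, so that $H'(t)=\int_t^{t+z}F-zF(t)$. For $t\le z$,
\[
|H'(t)-H'(0)|\le\int_z^{z+t}|F|+\int_0^t|F|+z|F(t)|\le6zt\,\bar\omega(z)\le6z^2\bar\omega(t),
\]
where the last step uses concavity. Integration gives the claim for $t\le z$. For $t>z$ we have $|H(t)|\le2z^2t\bar\omega(t)$, while $|H(0)|$ and $t|H'(0)|$ are each at most $z^2t\bar\omega(t)$.
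\end{proof}

\begin{proposition}\label{Pinv}
Let $\theta\in\cK$, $\ell=\ell[\theta]$ and $V=\exp(-\ell_+)*t^+$. Let $v\in C(\RR)$ be bounded and vanish on $(-\infty,0]$. Suppose that the restriction $h$ of $v+\theta*v$ to $[0,\infty)$ belongs to $E$. Then there is a number $a$ with $|a|\le C\norm{h}_E$ such that
\[
|v(t)-aV(t)|\le C\norm{h}_E\,t\,\omega_\varrho(t)\qquad\text{for }t\ge0 .
\]
\end{proposition}

\begin{proof}
Let $H\in E$ and $z>0$. Since $|H(s)-H(0)|\le Cs\norm{H}_E$, we have
\[
|(\kappa_z*H)'(0)|=\Big|\int_0^z(H(s)-H(0))\,\D s\Big|\le Cz^2\norm{H}_E .
\]
Convolution with $\kappa_z$ maps affine functions to affine functions. So Lemma~\ref{Lrem}, applied to $F=\cR H$, gives $\norm{\kappa_z*H}_E\le Cz^2\norm{H}_E$. By Lemma~\ref{LWH}(iii), convolution with $\ell_-$ is an operator on $E$ of norm at most $C$. Summing the exponential series, the same holds for convolution with $\exp(-\ell_-)$.

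Put $P=\exp(\ell_+)*v$. This function is continuous and vanishes on $(-\infty,0]$. Since $\delta_0+\theta=\exp(\ell_-)*\exp(\ell_+)$, we have $P=\exp(-\ell_-)*h$ on $[0,\infty)$. Thus $\norm{P}_E\le C\norm{h}_E$. With $a=P'(0+)$, we get $|P(t)-at|\le C\norm{h}_E\,t\omega_\varrho(t)$ for $t\ge0$. Finally,
\[
v-aV=\exp(-\ell_+)*(P-at^+).
\]
The measure $\exp(-\ell_+)$ is carried by $[0,\infty)$ and has norm at most $C$, and $t\omega_\varrho(t)$ is increasing. The estimate follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $\ell=\ell[\theta_e]$ and $V_e=\exp(-\ell_+)*t^+$. Write $\exp(-\ell_+)=\delta_0+\beta_e$, with $\beta_e\in L^1(0,\infty)$. Then
\[
V_e'(t)=1+\int_0^t\beta_e(s)\,\D s\qquad\text{for }t\ge0 .
\]
The function $\beta_e$ is the convolution of $\ell_+$ with a measure of norm at most $C$. So Lemma~\ref{LWH}(ii) with $\tilde\theta=0$, together with \eqref{thetaprop}, gives $\int_J|\beta_e|\le C\omega_\nu(|J|)$ for every interval $J$. This proves \eqref{Vmod} and $|V_e'|\le C$. The same two facts give $\norm{\beta_e-\beta_{e'}}_1\le C|e-e'|$, and hence
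\begin{equation}\label{Vdir}
|V_e(t)-V_{e'}(t)|\le C|e-e'|\,t^+ .
\end{equation}

The function $V_e'+\theta_e*V_e'=\exp(\ell_-)*\Ind_{(0,\infty)}$ is constant on $(0,\infty)$. By \eqref{oneD}, $V_e$ solves the stated equation. Conversely, suppose that $W$ is Lipschitz, vanishes on $(-\infty,0]$, and solves this equation. Then $W'+\theta_e*W'$ is constant on $(0,\infty)$. Convolving with $\exp(-\ell_-)$ shows that $\exp(\ell_+)*W'$ is a multiple of $\Ind_{(0,\infty)}$. So $W$ is a multiple of $V_e$, which proves uniqueness.

In normal coordinates at $x_0$, Lemma~\ref{Lh} and Proposition~\ref{Pinv} give $|g(t)-aV_{e_n}(t)|\le Ct\omega_\varrho(t)$ for $t\ge0$, with $|a|\le C$. In particular, $a=\partial_\nn u(x_0)$. Together with Lemma~\ref{Ltan} and \eqref{Gprop}, this proves \eqref{expansion}.

For \eqref{normal}, put $r=|x_0-x_1|$, $e=\nn(x_0)$ and $e'=\nn(x_1)$. Since $t^+=\exp(\ell_+)*V_e$, there is $t\in(0,r]$ with $|V_e(t)|\ge cr$. Let $x=x_0+te$ and $t'=(x-x_1)\cdot e'$. By Assumption~\ref{A1}(b) and \eqref{geom} at $x_1$, we have $|t-t'|\le Cr\varrho(r)$. Hence \eqref{Vdir} gives $|V_e(t)-V_{e'}(t')|\le Cr\varrho(r)$. Evaluating at $x$ the expansions \eqref{expansion} centered at $x_0$ and at $x_1$, we obtain
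\[
|\partial_\nn u(x_0)-\partial_\nn u(x_1)|\,|V_e(t)|\le Cr\big(\omega_\varrho(r)+\varrho(r)\big).
\]
This proves \eqref{normal}.
\end{proof}

\subsection{Boundary regularity of $Du$}
We need one interior estimate, which is again proved with the operator \eqref{doubled}.

\begin{lemma}\label{Lint}
Let $v$ be measurable, with $|v(x+y)|\le A(1+|y|^2/r^2)$ for all $y\in\Rn$ and $|Lv|\le N$ in $\mathcal D'(B_r(x))$. Then $v$ agrees almost everywhere in $B_{r/2}(x)$ with a function of Lipschitz constant $C(A/r+Nr)$.
\end{lemma}

\begin{proof}
Mollifying and changing the center alters $A$ and $r$ only by constant factors. So it suffices to bound $|Dv(0)|$ when $v$ is smooth and the center is $0$. We may assume that $A>0$.

For a unit vector $\xi$ and $0\le s\le r/2$, let $w(x,s)=v(x+s\xi)-v(x-s\xi)$. Then $|w|\le A(3+2|x|^2/r^2)$. Put
\[
B(x,s)=14A\frac{|x|^2}{r^2}+A'\,\frac sr\Big(1-\frac sr\Big),\qquad A'\ge12A .
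\]
We have $w\le B$ when $s=0$, when $s=r/2$, and when $|x|\ge r/2$. In the remaining region, $\cL w\ge-2N$ by \eqref{doubledeq}, while
\[
\cL B\le\frac{14A(2n+M)-2A'}{r^2}<-2N
\]
for $A'=C(A+Nr^2)$. So $w-B$ has no positive maximum, and $w\le B$. Taking $x=0$ and letting $s\to0$ gives $2\partial_\xi v(0)\le A'/r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Fix $x\in\Omega$ and a nearest boundary point $x_0$. Put $r=\delta(x)$, $e=\nn(x_0)$ and $a=\partial_\nn u(x_0)$. The ball $B_r(x)$ lies both in $\Omega$ and in the half-space $\{z:(z-x_0)\cdot e>0\}$.

\emph{Step 1.} The function $v(z)=u(z)-aV_e((z-x_0)\cdot e)$ solves $Lv=f$ in $B_r(x)$. By \eqref{expansion} and the concavity of $\omega_\varrho$,
\[
|v(x+y)|\le Cr\omega_\varrho(r)\Big(1+\frac{|y|^2}{r^2}\Big).
\]
Lemma~\ref{Lint} gives $|Dv|\le C\omega_\varrho(r)$ in $B_{r/2}(x)$. With \eqref{Vmod}, this yields
\begin{equation}\label{grad1}
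|Du-ae|\le C\omega(r)\quad\text{a.e. in }B_{r/2}(x).
\end{equation}

\emph{Step 2.} We remove $f$ by means of a potential on the whole space. The observation that jumps do not worsen heat kernel estimates goes back at least to \cite{KP}. Extend $f$ by zero, and let $\gamma_t$ be the kernel of $e^{t\Delta}$. By the L\'evy--Khintchine theorem, $e^{tI}$ is convolution with a probability measure $\pi_t$. Set
\[
p=-\int_0^\infty e^{-t}\,\gamma_t*\pi_t*f\,\D t .
\]
Taking Fourier transforms shows that $Lp=f+p$ in $\Rn$. Since $\norm{D^j\gamma_t}_1\le Ct^{-j/2}$ for $j\le2$, we have $|p|+|Dp|\le C$. Moreover, for $|z-z'|=s$,
\begin{equation}\label{pmod}
|Dp(z)-Dp(z')|\le C\int_0^\infty e^{-t}\min\Big\{\frac1{\sqrt t},\frac st\Big\}\D t\le Cs\Big(1+\log^+\frac1s\Big)\le C\omega_\varrho(s).
\end{equation}

For $1\le i\le n$, consider
\[
w=\partial_i(u-p)-a\,e\cdot e_i+\partial_ip(x).
\]
Then $|w|\le C$ in $\Rn$ and $Lw=-\partial_ip$ in $\Omega$. By \eqref{grad1} and \eqref{pmod}, $|w|\le C\omega(r)$ in $B_{r/2}(x)$. The truncation $\tilde w=w\Ind_{B_{r/2}(x)}$ therefore satisfies
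\[
|L\tilde w|\le C+C\nu(\{|y|\ge r/4\})\le C+C\frac{\omega_\nu(r)}{r^2}\quad\text{in }\mathcal D'(B_{r/4}(x)).
\]
By Lemma~\ref{Lint}, $w$ has Lipschitz constant $C\omega(r)/r$ in $B_{r/8}(x)$. Hence $Du$ is continuous in $\Omega$. If $s=|x-x'|<r/8$, concavity of $\omega$ and \eqref{pmod} give
\[
|Du(x)-Du(x')|\le Cs\frac{\omega(r)}r+C\omega_\varrho(s)\le C\omega(s).
\]

\emph{Step 3.} By symmetry, it remains to consider $s=|x-x'|\ge\frac18\max\{\delta(x),\delta(x')\}$. Let $x_0'$ be a boundary point nearest to $x'$, so that $|x_0-x_0'|\le17s$. By \eqref{normal}, the vector field $(\partial_\nn u)\nn$ has modulus $C\omega_\varrho$ on $\partial\Omega$. So \eqref{grad1}, applied at $x$ and at $x'$, gives $|Du(x)-Du(x')|\le C\omega(s)$. This proves the estimate for $Du$.

\emph{Step 4.} Integrating $Du$ along the segment from $x_0$ to $x$, we find
\begin{equation}\label{quot}
\Big|\frac{u(x)}{\delta(x)}-a\Big|\le C\omega(\delta(x)).
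\end{equation}
At every point where $\delta$ is differentiable we have $D\delta(x)=e$. So \eqref{grad1} and \eqref{quot} give
\[
\Big|D\frac u\delta\Big|=\frac1\delta\Big|Du-\frac u\delta D\delta\Big|\le C\frac{\omega(\delta)}\delta\quad\text{a.e. in }\Omega .
\]
If $s=|x-x'|<\delta(x)/8$, this bounds the increment of $u/\delta$ by $C\omega(s)$. In the situation of Step 3, the same bound follows from \eqref{quot} and \eqref{normal}.
\end{proof}

\section{Optimality of the modulus}\label{Opt}

In this section $n\ge2$, $\Omega$ is a $C^{1,1}$ domain and $\varrho(r)=r$. The measure $\nu$ may again charge $\{|y|>1\}$. The kernels $\theta_e$ are formed from its restriction to $\{|y|\le1\}$, as in Section~\ref{Proofs}. Let $r_1>0$ be a radius for which $\Omega$ satisfies the uniform interior ball condition.

If $u\in C(\Rn)$ vanishes in $\Omega^c$ and $|Lu|\le K$ in $\mathcal D'(\Omega)$, then $u$ is a viscosity solution of \eqref{Eq}. Indeed, its mollifications satisfy the inequalities classically on compact subsets of $\Omega$, and viscosity inequalities are stable under uniform convergence.

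\begin{lemma}\label{Ltor}
There is a unique $U\in C(\Rn)$ with $LU=-1$ in $\mathcal D'(\Omega)$ and $U=0$ in $\Omega^c$. It satisfies $c\delta\le U\le C\delta$.
\end{lemma}

\begin{proof}
Uniqueness follows from Lemma~\ref{Lbdd}. For existence, let $L_j$ correspond to the finite measure $\nu\Ind_{\{|y|>1/j\}}$. The Laplacian is an isomorphism from $W^{2,2n}(\Omega)\cap W_0^{1,2n}(\Omega)$ onto $L^{2n}(\Omega)$ \cite[Theorem~9.15]{GT}. The operator $L_j$ is a compact perturbation of it, and it is injective by Lemma~\ref{Lbdd}. So we can solve $L_jU_j=-1$ with zero exterior data. By Theorem~\ref{T1}, the functions $U_j$ are uniformly Lipschitz. A subsequence converges uniformly to the required $U$, and $U\le C\delta$.

Lemma~\ref{Lbdd}, applied to $-U$ with $K=0$, gives $U\ge0$. Each $x\in\Omega$ lies in a ball $B_R(z)\subset\Omega$ with $R\ge r_1$ and $R-|x-z|=\delta(x)$. In this ball the function $v=(R^2-|\cdot-z|^2)^+$ satisfies $Lv\ge-2n-M(1+R^2)$. For small $c$, the function $cv-U$ thus cannot have a positive maximum. Hence $U(x)\ge cv(x)\ge cr_1\delta(x)$.
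\end{proof}

We first show that the term $\omega_\nu$ is needed.

\begin{lemma}\label{Llow1}
The estimate \eqref{lower} holds for $0<r\le1/4$.
\end{lemma}

\begin{proof}
Let $m$ be either $\osc(DU;r)$ or $\osc(U/\delta;r)$, and let $e$ be a unit vector. A point $x_0$ minimizing $x\cdot e$ over $\bar\Omega$ lies on $\partial\Omega$ and has $\nn(x_0)=e$. Define $g(t)=U(x_0+te)$ for $t\ge0$ and $g(t)=0$ for $t<0$. Put $a=\partial_\nn U(x_0)\ge c$ and $F=g-at^+$.

For $0<t\le r_1$ we have $\delta(x_0+te)=t$. Subdividing the segment into pieces of length at most $r$ gives $|F(t)|\le t(1+t/r)m$, for either choice of $m$. For $t>r_1$ we have $|F(t)|\le Ct^2$. Also $|F(t)|\le Ct\omega(t)$ for all $t\ge0$, by Theorem~\ref{T2}. Therefore $|F(t)|\le t\bar\omega(t)$, where
\[
\bar\omega(t)=\min\{(1+t/r)m+Ct,\ C\omega(t)\}
\]
is concave and nondecreasing, with $\bar\omega(0+)=0$ and $\bar\omega(r)\le2m+Cr$.

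Write $\theta=\theta_e$ and $h=g+\theta*g$. On $[0,\infty)$ the function $\theta_-*t^+$ is affine. The functions $F$, $\theta_+*F$ and $\theta_+*t^+$ vanish at $0$ together with their derivatives. Hence
\[
\cR h(r)=a\int_0^r(r-s)\theta(s)\,\D s+F(r)+(\theta_+*F)(r)+\cR(\theta_-*F)(r).
\]
The left side is $O(r^2\log\frac1r)$ by Lemma~\ref{Lh}. The last three terms are $O(r\bar\omega(r))$; for the last one, we integrate the bound of Lemma~\ref{Lrem} in $z$. Since $\theta$ is nonnegative and nonincreasing on $(0,\infty)$, the integral is at least $\frac r4\int_0^r\theta$. We conclude that
\[
\int_0^r\theta_e(s)\,\D s\le C\Big(m+r\log\frac1r\Big)\qquad\text{for every unit vector }e .
\]
On the other hand,
\[
\int_0^r\theta_e(s)\,\D s\ge\frac12\int_{|y|\le1}(y\cdot e)^-\min\{(y\cdot e)^-,r\}\,\nu(\D y).
\]
For each $y$, one of the vectors $e=\pm e_i$ has $(y\cdot e)^-\ge|y|/\sqrt n$. Summing over these $2n$ vectors gives $\omega_\nu(r)\le C(m+r\log\frac1r)$.
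\end{proof}

The logarithmic term is needed at the scales where $\omega_\nu$ does not dominate it.

\begin{lemma}\label{Llow2}
Let $\Lambda\ge1$ and $0<r\le c$, and suppose that $\omega_\nu(r)\le\Lambda r\log\frac1r$. Then there is $u\in C(\Rn)$, vanishing in $\Omega^c$, with $|Lu|\le C\Lambda$ in $\mathcal D'(\Omega)$ and
\[
\min\{\osc(Du;r),\ \osc(u/\delta;r)\}\ge cr\log\frac1r .
\]
\end{lemma}

\begin{proof}
Take normal coordinates at a boundary point and set
\[
u=UQ,\qquad Q(x)=x_1\lambda(x),\qquad\lambda(x)=\log\frac{|x|^2+r}{|x|^2+r^2}.
\]
We have
\[
0\le\lambda\le\min\Big\{\log\frac1r,\ \log\Big(1+\frac r{|x|^2}\Big)\Big\},\qquad|x||D\lambda|+|x|^2|D^2\lambda|\le C .
\]
It follows that $|Q|\le C\sqrt r$, $|DQ|\le C\log\frac1r$ and $|D^2Q|\le C/|x|$. Concavity of $\omega$ and the hypothesis give
\begin{equation}\label{small}
\omega(\sqrt r)\log\frac1r\le\frac{\omega(r)}{\sqrt r}\log\frac1r\le C\Lambda\sqrt r\log^2\frac1r\le C\Lambda .
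\end{equation}
Since $u$ and $U$ are bounded by $C$, we have $|L_\circ U|\le C$, and it suffices to estimate
\[
L_\circ u=QL_\circ U+UL_\circ Q+2DU\cdot DQ+\int_{|y|\le1}\big(U(x+y)-U(x)\big)\big(Q(x+y)-Q(x)\big)\nu(\D y).
\]
The first term is bounded by $C$.

For the second term, we claim that for all $y$,
\[
|Q(x+y)-Q(x)-y\cdot DQ(x)|\le C\frac{|y|^2}{|x|}.
\]
For $|y|\le|x|/2$ this follows from the bound on $D^2Q$. For $|y|>|x|/2$, the left side is
\[
\big|(x_1+y_1)\big(\lambda(x+y)-\lambda(x)\big)-x_1\,y\cdot D\lambda(x)\big|
\le C|x+y|\Big|\log\frac{|x+y|}{|x|}\Big|+C|y|\le C\frac{|y|^2}{|x|},
\]
where we used that $\lambda$ is radial. So $|L_\circ Q|\le C/|x|$. As $U\le C|x|$, the second term is bounded by $C$.

For the third term, $DU\cdot DQ=\lambda\,\partial_1U+O(1)$. Since $\partial_1U(0)=0$, Theorem~\ref{T3} gives $|\partial_1U(x)|\le C\omega(|x|)$. Thus $|\lambda\,\partial_1U|\le C\Lambda$ for $|x|\le\sqrt r$, by \eqref{small}. For $|x|>\sqrt r$ we have $\lambda\le1$.

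For the last term, $|Q(x+y)-Q(x)|\le C\min\{|y|,\sqrt r\}\log\frac1r$. So this term is at most $C\omega_\nu(\sqrt r)\log\frac1r\le C\Lambda$. We have shown that $|Lu|\le C\Lambda$.

Finally, the points $x=\frac r2e_n$ and $x'=\frac r2(e_n+e_1)$ lie in $\Omega$ when $r$ is small. By Lemma~\ref{Ltor},
\[
\frac u\delta(x)=0,\qquad\frac u\delta(x')\ge cr\log\frac1r,\qquad Du(0)=0,\qquad\partial_1u(x)=U(x)\lambda(x)\ge cr\log\frac1r .
\]
This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
The upper bounds are given by Theorem~\ref{T3}, and \eqref{lower} is Lemma~\ref{Llow1}. Fix $\Lambda=1+2C/c$, with the constants of \eqref{lower}. If $\omega_\nu(r)>\Lambda r\log\frac1r$, then \eqref{lower} shows that $U\in\mathcal S$ gives both lower bounds. Otherwise, a constant multiple of the function in Lemma~\ref{Llow2} belongs to $\mathcal S$ and gives both lower bounds.
\end{proof}

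\begin{proof}[Proof of Corollary~\ref{Cor}]
If (iii) holds, summing over dyadic annuli gives $\omega_\nu(r)=O(r^\gamma)$. Then (i) and (ii) follow from Theorem~\ref{T3}. Conversely, either (i) or (ii), applied to $U$, gives $\omega_\nu(r)=O(r^\gamma)$ by \eqref{lower}. Since $r^2\nu(\{r<|y|\le1\})\le\omega_\nu(r)$, condition (iii) follows.
\end{proof}

\end{document}
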